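\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\esim}{\overset{e}{\sim}}
\newcommand{\aesim}{\overset{ae}{\sim}}
\def\qed{$\Box$}

\begin{document}
\title{Linear Homotopy of Virtual Link Diagrams and Stable Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that virtual links, abstract links, and stable
equivalence classes of link diagrams on surfaces are in one-to-one
correspondence. Once the real crossings are turned to a standard
direction, the plane curves that carry a given Gauss code form a convex
set. A linear homotopy then takes the place of the usual argument by
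detour moves. The same proof applies to closed curves on surfaces.
\end{abstract}

\section{Introduction}

Kauffman \cite{Kau} introduced virtual links as plane diagrams modulo
seven local moves. N.~Kamada and S.~Kamada \cite{KK} identified them with
abstract links. Building on that theorem, Carter, Kamada and Saito
\cite{CKS} identified them with stable equivalence classes of link
diagrams on surfaces. A short direct proof was later given by Fenn,
Rourke and Sanderson \cite[Theorem~4.5]{FRS}. It treats a virtual link as
a class of abstract crossing graphs, so that the comparison with plane
diagrams is a separate step.

That step is the substantial one. It says that virtual link diagrams with
the same Gauss code are equivalent \cite{GPV, Kau}. The usual argument has
three stages (cf.\ \cite[Sections~2 and 3.3]{Kau}, \cite[Section~1.1]{Mor}).
First, the detour move, which reroutes an arc having only virtual
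crossings, is derived from the local moves by general position. Next, the
real crossings of one diagram are carried onto those of the other by an
ambient isotopy. Finally, the arcs between them are rerouted one at a time.

In this paper we replace the three stages by one. We turn each real
crossing, where it stands, until its over-arc points east and its
under-arc is vertical, and we join the two diagrams by the homotopy
$(1-t)f_0+tf_1$. The real crossings survive by linearity. No forbidden move
can occur, because two real crossings need four preimages and a triple
point has three. The rest of the proof is a cycle of four maps that
preserve Gauss codes, and it yields all the bijections together.

The theorem is that of \cite{CKS, KK}, and the use of Gauss codes, handles
and disk-band surfaces is taken from \cite{CKS, GPV, KK, Kau}. What we
believe to be new is the convexity argument. Nothing from virtual knot
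theory is assumed. Beyond elementary differential topology we quote only
the classical description of a generic homotopy of curves, which the usual
argument also needs for its first stage.

Section~2 treats diagrams on surfaces and their codes. The linear homotopy
is the subject of Section~3, and the bijections are obtained in Section~4.
Section~5 contains the version for closed curves.

\section{Link diagrams on surfaces and Gauss codes}

We work in the smooth category. Links are oriented; for unoriented links
see Remark~\ref{unoriented}. A map from a closed $1$-manifold $C$ to the
interior of a surface is {\em generic\/} if it is an immersion whose only
multiple points are transverse double points. A {\em link diagram\/} is a
generic map, up to reparametrization, with an over-arc chosen at each double
point. Sequences of moves are always allowed to include ambient isotopies.

We write ${\cal D}$ for the set of pairs $(F,D)$, where $D$ is a link
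diagram on a compact oriented surface $F$. The surface may be disconnected
and may have boundary. Those pairs in which $F$ deformation retracts to the
image of $D$ are the {\em abstract link diagrams\/}, and they form a subset
${\cal AL}$. If $N(D)$ is a regular neighborhood of the image of $D$, then
$(N(D),D)\in{\cal AL}$.

\begin{definition}{\rm (\cite{CKS, KK}) \quad
Write $(F,D)\esim(F',D')$ if $F$ and $F'$ have orientation-preserving
embeddings in one compact oriented surface, on which the images of $D$ and
$D'$ differ by Reidemeister moves. This relation generates
{\em stable equivalence\/} $\sim$ on ${\cal D}$.
For elements of ${\cal AL}$, write $\aesim$ if the common surface can be
taken closed and connected. This relation generates {\em abstract
equivalence\/} on ${\cal AL}$. Its classes are the {\em abstract links\/},
and they form the set $AL$.
}\end{definition}

\begin{definition}{\rm (\cite{GPV, Kau}) \quad
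A {\em Gauss code\/} is a closed oriented $1$-manifold $C$ with finitely
many distinct marked points, grouped into ordered pairs $(o_k,u_k)$, each
pair having a sign $\epsilon_k=\pm1$. Codes are considered up to
renumbering of the pairs and orientation-preserving diffeomorphism of $C$.
In the code of a diagram $f:C\to F$, the points $o_k$ and $u_k$ are the
preimages of the $k$th crossing on the over-arc and the under-arc, and
$\epsilon_k$ is the sign of the basis $(f'(o_k),f'(u_k))$.
}\end{definition}

Let $T$ and $T'$ be the two sides of an oriented Reidemeister move, drawn in
an oriented disk. Suppose that the strands of $T$ are identified with
disjoint arcs of $C$, and that the marked points of a code on these arcs are
exactly those given by $T$, with the same ordered pairs and signs. Replacing
them by the marked points given by $T'$ is a {\em Reidemeister move on the
code\/}. Let $GL$ be the set of codes modulo these moves. By definition, a
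Reidemeister move on a diagram induces one on its code.

\begin{lemma}\label{surface}
Two elements $(F,D)$ and $(F',D')$ of ${\cal D}$ with the same code are
stably equivalent. If both lie in ${\cal AL}$, they are abstractly
equivalent.
\end{lemma}
{\it Proof.\/}
The surface $N(D)$ consists of a disk for each crossing, a band for each arc
between consecutive marked points, and an annulus for each unmarked circle.
The sign of a crossing gives the cyclic order of the four arc ends around
its disk. The order of the marked points on $C$ tells which ends are joined.
The orientation leaves only one way to attach each band. Hence there is an
orientation-preserving diffeomorphism $N(D)\to N(D')$ carrying $D$ to $D'$.
Thus $N(D)$ embeds in both $F$ and $F'$, and
$$(F,D)\esim(N(D),D)\esim(F',D').$$
If $(F,D)\in{\cal AL}$, then $F$ has no closed component. Gluing a single
sphere with holes to the whole of $\partial F$ therefore embeds $F$ in a
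closed connected oriented surface. The same holds for $F'$, so in this case
both relations above are $\aesim$. \qed

\section{Virtual link diagrams and linear homotopy}

By the {\em flat moves\/} I, II and III we mean the Reidemeister moves with
over/under information omitted.

\begin{definition}{\rm (\cite{Kau}) \quad
A {\em virtual link diagram\/} is a generic map $C\to\R^2$, up to
reparametrization, whose double points are divided into {\em real\/}
crossings, at which an over-arc is chosen, and {\em virtual\/} crossings.
Its code records the real crossings only. Two kinds of moves are allowed,
with all orientations and all choices of real crossings as usual.
\begin{itemize}
\item {\em Classical moves\/}: the Reidemeister moves I, II and III, in a
disk that contains no virtual crossing.
\item {\em Virtual moves\/}: the flat moves I, II and III with all crossings
virtual, and the {\em mixed move\/}, which is the flat move III with one
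real crossing and two virtual ones. In the mixed move the real crossing
keeps its over-arc and under-arc, and the third strand passes across it.
\end{itemize}
The classes of diagrams under these moves are the {\em virtual links\/}, and
they form the set $VL$.
}\end{definition}

Virtual moves neither move a marked point past another nor alter a real
crossing, so they preserve the code.

\begin{lemma}\label{draw}
Every code is the code of a virtual link diagram. Two codes that differ by a
Reidemeister move are the codes of two virtual link diagrams that differ by
a classical move.
\end{lemma}
{\it Proof.\/}
Let the move replace $T$ by $T'$. Choose disjoint disks in the plane. Draw
$T$ in one of them, and draw in each of the others one of the remaining
crossings of the first code, with its sign. This defines a map on finitely
many disjoint arcs of $C$. The complement of the disks is connected, so we
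can draw the rest of $C$ there generically. Declare the new double points
virtual. The result has the first code, and replacing $T$ by $T'$ gives a
diagram with the second. For the first assertion, omit $T$. \qed

\bigskip

We recall the general position theorem that underlies Reidemeister's
theorem. It concerns curves only, with no crossing information.

\begin{theorem}\label{generic}
{\rm (see \cite[Section~5]{Gol}, \cite{Que, Ros})}
Let $f:C\times[0,1]\to F$ be a smooth homotopy between generic maps $f_0$
and $f_1$, where $F$ is a surface without boundary. Then there are smooth
homotopies $g$ from $f_0$ to $f_1$, arbitrarily $C^1$-close to $f$, with the
following properties.

\noindent
{\rm (1)} The map $g_t$ is generic except at finitely many values of $t$,
and between these values the curve changes by ambient isotopy.

\noindent
{\rm (2)} At an exceptional value, genericity fails at a single point $p$ of
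$F$. This point is a cusp with one preimage, a tangency with two preimages,
or a triple point with three preimages. As $t$ passes the value, the curve
undergoes the flat move I, II or III, respectively, in an arbitrarily small
disk about $p$.
\end{theorem}

This is a standard consequence of multijet transversality. The three
singularities in (2) have codimension one, and every other failure of
genericity has codimension at least two.

\begin{proposition}\label{linear}
Two virtual link diagrams with the same code are related by virtual moves.
\end{proposition}
{\it Proof.\/}
Parametrize the diagrams by $f_0,f_1:C\to\R^2$ so that both have the marked
pairs $(o_k,u_k)$ and signs $\epsilon_k$. Consider the following conditions
on a smooth map $f:C\to\R^2$:
\begin{equation}\label{affine}
f(o_k)=f(u_k),\qquad f'(o_k)=(1,0),\qquad f'(u_k)=(0,\epsilon_k)
\qquad\mbox{for all }k.
\end{equation}
We may assume that $f_0$ and $f_1$ satisfy them. Indeed, at the $k$th real
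crossing of either diagram, the linear map taking the two tangent vectors to
$(1,0)$ and $(0,\epsilon_k)$ has positive determinant, by the definition of
$\epsilon_k$. Since ${\rm GL}^+_2(\R)$ is connected, this map is the
derivative at the crossing of the end of an isotopy that fixes the crossing
and is supported in a small disk about it.

The conditions (\ref{affine}) are affine in $f$. Hence they hold for
$$f_t=(1-t)f_0+tf_1\qquad(0\le t\le1).$$
In particular, for every $t$ the branches of $f_t$ through $o_k$ and $u_k$
cross transversely.

Let $g$ be an approximation to this homotopy as in Theorem~\ref{generic}.
Transverse intersections are stable. Precisely, by the implicit function
theorem and the compactness of $[0,1]$, if $g$ is close enough then the
equation $g_t(o)=g_t(u)$ has a unique solution $(o_k(t),u_k(t))$ near
$(o_k,u_k)$, for each $k$ and $t$. This solution is a transverse
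intersection, is continuous in $t$, and equals $(o_k,u_k)$ for $t=0,1$. The
points $o_k(t)$, $u_k(t)$ are all distinct, being close to distinct points
of $C$. Call these intersections real, with the over-arc through $o_k(t)$,
and call all other double points virtual. Then each generic $g_t$ is a
virtual link diagram, and $g_0$ and $g_1$ are the given ones.

It remains to look at the point $p$ at an exceptional value of $t$. A cusp
or a tangency is not a real crossing, since it has no two transverse
branches. A triple point has three preimages, so it accounts for at most one
of the disjoint pairs $\{o_k(t),u_k(t)\}$. The real crossings not at $p$
stay outside a small disk about $p$ for nearby $t$. Therefore the move in
this disk is either a flat move with all crossings virtual or the mixed
move. \qed

\begin{remark}{\rm
The detour move was not used. It does not change the code, so it is a
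special case of Proposition~\ref{linear}.
}\end{remark}

\section{Virtual links, abstract links and stable equivalence}

Let $V$ be a virtual link diagram, regarded as lying on
$S^2=\R^2\cup\{\infty\}$. At each virtual crossing, attach a small handle
that carries one strand across the other. This gives a link diagram
$\widetilde V$ on a closed connected oriented surface, with the same code as
$V$. Put
$$\phi(V)=(N(\widetilde V),\widetilde V)\in{\cal AL}.$$
This is the disk-band surface of \cite{KK}, and $\phi$ is called the
skimming process in \cite{CKS}. Let $\iota:{\cal AL}\to{\cal D}$ be the
inclusion. Let $\gamma(F,D)$ be the code of $D$. For a code $G$, let
$\delta(G)$ be any virtual link diagram with code $G$; one exists by
Lemma~\ref{draw}.

\begin{theorem}\label{main}
{\rm (\cite{CKS, KK}; for $GL$, \cite{GPV, Kau})}
These constructions induce bijections
$$VL\xrightarrow{\ \phi\ }AL\xrightarrow{\ \iota\ }{\cal D}/_{\sim}
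\xrightarrow{\ \gamma\ }GL\xrightarrow{\ \delta\ }VL,$$
whose composite is the identity.
\end{theorem}
{\it Proof.\/}
We first check that the four maps are well defined.

($\phi$) Isotopies, virtual moves and the choice of handles do not affect
the code, so by Lemma~\ref{surface} they do not affect the class of
$\phi(V)$. If $V$ and $V'$ differ by a classical move in a disk, we use the
same handles for both, away from that disk. Then $\widetilde V$ and
$\widetilde{V'}$ differ by a Reidemeister move on one closed connected
surface, and $\phi(V)\aesim\phi(V')$.

($\iota$) The relation $\aesim$ implies $\esim$.

($\gamma$) Isotopies and orientation-preserving embeddings preserve the
code, and Reidemeister moves induce Reidemeister moves on it.

($\delta$) The class of $\delta(G)$ does not depend on the diagram chosen,
by Proposition~\ref{linear}. It is then unchanged by a Reidemeister move on
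$G$, by Lemma~\ref{draw}.

Each of the four constructions preserves the code. So if we start from a
representative in any of the four sets and go once around the cycle, we
arrive at a representative with the same code. The two are equivalent: by
Proposition~\ref{linear} in $VL$, by Lemma~\ref{surface} in $AL$ and
${\cal D}/_{\sim}$, and trivially in $GL$. Thus all four cyclic composites
are identities, and each map is a bijection. \qed

\begin{remark}\label{unoriented}{\rm
For unoriented links, take codes up to reversal of circles. Reversing a
circle changes the sign of each pair that has exactly one point on it. Two
unoriented diagrams with the same code can be oriented so as to have the
same oriented code, and the two sides of a move can be oriented compatibly.
Hence Lemmas~\ref{surface} and \ref{draw}, Proposition~\ref{linear} and the
proof of Theorem~\ref{main} remain valid. A numbering of the components can
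also be carried along. The maps preserve the number of components, so they
restrict to bijections for knots.
}\end{remark}

\section{Closed curves on surfaces}

Let ${\cal C}$ be the set of generic closed curves on compact oriented
surfaces. Stable equivalence on ${\cal C}$ is defined as on ${\cal D}$, with
homotopy in place of Reidemeister moves. Forgetting the over/under
information in virtual link diagrams and their moves, while still
distinguishing real crossings from virtual ones, gives the set $SVL$ of
classes of {\em universes\/}. A map $SVL\to{\cal C}/_{\sim}$ is used in
\cite[Section~5]{CKS} to study an example of Kauffman. It is known to be a
bijection (cf.\ \cite{Tur}), and this also follows from our argument.

\begin{corollary}
The skimming process induces a bijection $SVL\to{\cal C}/_{\sim}$.
\end{corollary}
{\it Proof.\/}
Define the code of a curve or a universe by naming the preimages of each
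real crossing so that $(f'(o_k),f'(u_k))$ is a positive basis. Use flat
moves in place of Reidemeister moves throughout. A homotopy between generic
curves on a compact surface can be made smooth and pushed into the interior.
So by Theorem~\ref{generic}, two such curves are homotopic if and only if
they are related by flat moves. With this observation, the proofs of
Lemmas~\ref{surface} and \ref{draw}, Proposition~\ref{linear} and
Theorem~\ref{main} apply unchanged, with every $\epsilon_k=1$. \qed

\begin{thebibliography}{99}

\bibitem{CKS}
J.~S. Carter, S. Kamada and M. Saito,
{\it Stable equivalence of knots on surfaces and virtual knot cobordisms},
J. Knot Theory Ramifications {\bf 11} (2002), 311--322;
arXiv:math/0008118.

\bibitem{FRS}
R. Fenn, C. Rourke and B. Sanderson,
{\it The rack space},
Trans. Amer. Math. Soc. {\bf 359} (2007), 701--740;
arXiv:math/0304228.

\bibitem{Gol}
W.~M. Goldman,
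{\it Invariant functions on Lie groups and Hamiltonian flows of surface
group representations},
Invent. Math. {\bf 85} (1986), 263--302.

\bibitem{GPV}
M. Goussarov, M. Polyak and O. Viro,
{\it Finite-type invariants of classical and virtual knots},
Topology {\bf 39} (2000), 1045--1068.

\bibitem{KK}
N. Kamada and S. Kamada,
{\it Abstract link diagrams and virtual knots},
J. Knot Theory Ramifications {\bf 9} (2000), 93--106.

\bibitem{Kau}
L.~H. Kauffman,
{\it Virtual knot theory},
European J. Combin. {\bf 20} (1999), 663--691;
arXiv:math/9811028.

\bibitem{Mor}
A. Mortier,
{\it Gauss diagrams of real and virtual knots in the solid torus},
arXiv:1201.5859.

\bibitem{Que}
H. Queffelec,
{\it Reidemeister's theorem using transversality},
arXiv:2406.18203.

\bibitem{Ros}
D. Roseman,
{\it Elementary moves for higher dimensional knots},
Fund. Math. {\bf 184} (2004), 291--310.

\bibitem{Tur}
V. Turaev,
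{\it Virtual strings},
Ann. Inst. Fourier (Grenoble) {\bf 54} (2004), 2455--2525.

\end{thebibliography}

\end{document}
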